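\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\head}[1]{\vskip 1.2cm\centerline{\bf #1}\vskip .6cm}
\newcommand{\pt}[1]{\vskip .3cm\noindent{\bf #1}}
\newcommand{\st}[2]{\vskip .25cm\noindent{\bf #1} {\sl #2}\vskip .2cm}
\newcommand{\pf}{\noindent{\sl Proof:} }
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\GH}{{\mathfrak H}}
\newcommand{\Gp}{{\mathfrak p}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\alg}{{\operatorname{alg}}}

\begin{document}

\title[The global path groupoid]{The global path groupoid of modular varieties and of quotients of products of curves}
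\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\head{Introduction.}

\pt{(0.1)} The purpose of this paper is to find all holomorphic connections, not assumed to be flat, on several classical families of projective varieties. In other words, we compute the global algebraic model of the space of paths in these varieties.

Kapranov [Ka] identified bundles with connection on a smooth variety $X$ with modules over a Lie algebroid $\cP_X$, and integrated $\cP_X$ to a formal path groupoid. When $\dim X\geq 2$, the isotropy algebra $\cP(X,x)$ is a free Lie algebra of infinite rank, and each of its finite-dimensional representations is realized by a formal germ of a connection. Bundles defined on all of $X$ can be scarce, so he works with local ones ([Ka], 6.2).

The global bundles with connection form a Tannakian category. Its groupoid $\Pi^\alg_X$ is the global counterpart of the formal path groupoid. The isotropy group $\Pi^\alg(X,x)$ maps onto the proalgebraic completion of $\pi_1(X,x)$, and the kernel measures how much curvature can exist globally.

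\pt{(0.2)} Atiyah [At] asked whether a bundle on a compact K\"ahler manifold which has a holomorphic connection also has a flat one; see [BD1] for a discussion. For projective varieties with finite fundamental group his question takes the following form.

\st{(0.2.1) Question.}{Let $X$ be a smooth complex projective variety with $\pi_1(X)$ finite. Is every connection on $X$ flat, so that $\Pi^\alg(X,x)=\pi_1(X,x)$?}

The answer is known to be positive for rationally connected varieties (this follows from [BdS]) and for Calabi--Yau manifolds [BD2]; see also [Bi]. These results rest on semipositivity of the tangent bundle, which forces a bundle with connection to be semistable. For varieties of general type this mechanism is absent.

\pt{(0.3)} We answer Question 0.2.1 positively when $X$ is birational to any of the following.

\vskip .1cm
(a) A quotient $(C_1\times\dots\times C_n)/G$ with finite fundamental group, where the $C_i$ are curves and the finite group $G$ acts on each of them (Theorem 2.1.1).

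(b) A quotient of the polydisc of dimension $n\geq 2$ by an irreducible lattice which has a cusp or an element of finite order. This includes all Hilbert modular varieties (Theorem 4.1.1).

(c) An arithmetic quotient of an irreducible bounded symmetric domain which contains a Hilbert modular variety of dimension $\geq 2$. This includes the Siegel modular varieties of genus $\geq 2$ and the orthogonal modular varieties of dimension $\geq 3$, of every level (Theorem 5.1.1).
\vskip .1cm

In cases (b) and (c) the fundamental group is automatically finite, and a non-compact quotient is of general type once the level is large. Case (a) implies that Fermat hypersurfaces of any degree and dimension $\geq 2$ carry only trivial connections (Corollary 2.3.1). Cases (a) and (b) settle the question for all surfaces of general type which carry a foliation not of general type (Corollary 4.5.1).

We do not settle Question 0.2.1 in general. Some of the remaining cases are discussed in \S 6.

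\pt{(0.4)} In case (a) we show that the holonomy along each factor has constant semisimplification, and that this semisimplification is a virtually solvable representation.

In case (b) there are no compact leaves to restrict to. We use the Harder--Narasimhan filtration for $n$ degenerate slopes, ordered lexicographically. Its steps are preserved by the connection in some directions only. This is enough to make the slopes of the graded pieces pairwise orthogonal, and orthogonality forces equality in the Bogomolov inequality. A second fundamental form then becomes a modular form of weight $(k,0,\dots,0)$. It has a zero at a cusp or at an elliptic point, and therefore vanishes identically.

Case (c) follows from (b) by moving a Hilbert modular subvariety with the rational points of the group.

Several ingredients are borrowed. The use of the second fundamental form of a Harder--Narasimhan filtration goes back to Biswas [Bi]. The Bogomolov inequality is combined with the Hodge index theorem, for a semistable bundle, in [BD2], \S 3. Proposition 3.2.1(c) is a version of Bott's vanishing theorem [Bot]. The maximum principle in (3.3) is the classical argument for modular forms with a zero weight, cf.\ [MS], [Fr].

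\pt{(0.5)} In \S 1 we collect facts on semistability and on connections. Quotients of products of curves are treated in \S 2. In \S 3 we study the automorphic line bundles on a quotient of the polydisc, and in \S 4 we prove (b). Higher rank domains are the subject of \S 5, and \S 6 contains concluding remarks.

\head{1. Reminder on slopes and connections.}

\pt{(1.1) Projectively flat bundles.} All varieties are connected and defined over $\bbC$. Numerical equivalence is written $\equiv$. For a torsion-free sheaf $\cG$ on a smooth projective variety $Y$ of dimension $n$ we put $\mu(\cG)=c_1(\cG)/\rk\cG$.

We call a vector bundle {\em projectively flat} if it has a Hermitian metric with scalar curvature tensor. Such a bundle $W$ satisfies
$$\mu(S)\cdot B_1\cdots B_{n-1}\leq\mu(W)\cdot B_1\cdots B_{n-1}\leqno(1.1.1)$$
for all nonzero subsheaves $S\subset W$ and all nef classes $B_j$. For K\"ahler classes this is the usual curvature inequality, and the nef case follows by a limit. If $\mu(W)\equiv 0$, then a conformal change of the metric makes $W$ unitary flat.

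We use the Bogomolov inequality together with its equality case; see [Na], Theorem IV.4.1, and [Si], Theorem 2.

\st{(1.1.2) Theorem.}{Let $n\geq 2$, let $A$ be an ample $\bbQ$-class and let $\cG$ be an $A$-semistable torsion-free sheaf. Then
$$2\ch_2(\cG)\cdot A^{n-2}\leq\rk\cG\cdot\mu(\cG)^2\cdot A^{n-2}.$$
Suppose that equality holds. Then $\cG=\cG^{**}$ outside a subset of codimension $\geq 3$, and $\cG^{**}$ is locally free. Moreover, $\cG^{**}$ has a filtration by subbundles whose quotients $W$ are projectively flat with $\mu(W)\equiv\mu(\cG)$.}

A bundle $E$ is {\em numerically flat} if $E$ and $E^*$ are nef. This is equivalent to the existence of a filtration by subbundles with unitary flat quotients ([DPS], Theorem 1.18). By Theorem 1.1.2, a semistable bundle with vanishing rational Chern classes is numerically flat. Numerical flatness is both preserved and detected by surjective morphisms of projective varieties.

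\pt{(1.2) Connections.} A connection always means an algebraic (equivalently, holomorphic) connection $\nabla:E\to E\otimes\Omega^1$ on a vector bundle. It is not assumed to be flat. We use three standard facts.

\vskip .1cm
(i) A bundle with connection on a projective variety has vanishing rational Chern classes [At].

(ii) A coherent sheaf with connection on a smooth variety is locally free, since its Fitting ideals are stable under all derivations.

(iii) A horizontal meromorphic section has no poles, since a transversal derivative raises the order of a pole by exactly one.

\st{(1.2.1) Proposition.}{Let $f:Y\dashrightarrow X$ be a rational map of smooth projective varieties, and let $(E,\nabla)$ be a bundle with connection on $X$.

(a) The pullback of $(E,\nabla)$ to the domain of $f$ extends uniquely to a bundle with connection $f^*E$ on $Y$.

(b) Let $f$ be dominant. Then $E$ is numerically flat if and only if $f^*E$ is, and $\nabla$ is flat if and only if $f^*\nabla$ is.

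(c) Let a finite group $G$ act on $Y$ so that $f\circ g=f$ for all $g\in G$. Then $f^*E$ is $G$-equivariant, and each $g$ acts trivially on the fibers over its fixed points.}

\pf (a) The map $f$ is defined outside codimension 2. The reflexive extension of the pullback inherits the connection, so it is locally free by (ii).

(b) Choose a birational morphism $p:Y'\to Y$ such that $f'=fp$ is a morphism. By (iii) we have $p^*f^*E\simeq f'^*E$. This gives the first claim, and the second is clear.

(c) Equivariance follows from uniqueness in (a). Let $g$ have order $m$ and fix $y$, and let $\zeta$ be a primitive $m$th root of 1. Choose analytic coordinates at $y$ in which $g$ is diagonal, with eigenvalues $\zeta^{k_j}$, $k_j\geq 1$. The curve germ $c(t)=(c_jt^{k_j})_j$ satisfies $gc(t)=c(\zeta t)$. For general constants $c_j$ it is not contained in the indeterminacy locus of $f$. So $fc$ extends to a holomorphic map $\varphi$ of a disc, with $\varphi(\zeta t)=\varphi(t)$. By (iii) the equivariant isomorphism $c^*f^*E\simeq\varphi^*E$ extends over $t=0$. The action on the fiber of $\varphi^*E$ at $0$ is trivial. \qed

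\st{(1.2.2) Proposition.}{Let $X$ be smooth and projective with $\pi_1(X)$ finite. Then any connection on a numerically flat bundle on $X$ is flat.}

\pf On the universal cover, unitary flat bundles are trivial and $H^1(\cO)=0$. So the bundle becomes trivial. As $H^0(\Omega^1)=0$, so does the connection. \qed

\pt{(1.3) Fundamental groups.} Let a group $\Pi$ act properly discontinuously on a simply connected manifold. The fundamental group of the quotient is $\Pi/\Pi_0$, where $\Pi_0$ is generated by the elements which have fixed points [Ar]. Resolving quotient singularities does not change the fundamental group ([Ko], Theorem 7.8). A dominant rational map of smooth projective varieties induces a map of fundamental groups whose image has finite index.

\head{2. Quotients of products of curves.}

\pt{(2.1) The statement.} Let $C_1,\dots,C_n$ be smooth projective curves, and let a finite group $G$ act on each of them. It then acts on $Y=C_1\times\dots\times C_n$. We may assume that the action on $Y$ is faithful.

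\st{(2.1.1) Theorem.}{Assume that $\pi_1(Y/G)$ is virtually solvable. Let $X$ be a smooth projective variety dominated by $Y/G$. Then every bundle with connection on $X$ is numerically flat. In particular, if $\pi_1(X)$ is finite, then every connection on $X$ is flat.}

If $X$ is birational to $Y/G$, then $\pi_1(X)=\pi_1(Y/G)$ by (1.3). So the theorem contains case (a) of (0.3).

\pt{(2.2) Proof of Theorem 2.1.1.} Let $E$ be the pullback to $Y$ of a bundle with connection on $X$. By Propositions 1.2.1 and 1.2.2 it is enough to show that $E$ is numerically flat.

Write $Y=C_1\times Z$, and let $\widetilde Y=\widetilde C_1\times\widetilde Z$ be the universal cover. Let $\Pi$ be the group of all lifts of elements of $G$ to $\widetilde Y$, so that $\pi_1(Y/G)=\Pi/\Pi_0$ as in (1.3). The group $\Pi$ preserves the product decomposition, and $\Lambda=\pi_1(C_1)$ is a normal subgroup of $\Pi$.

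For $z\in\widetilde Z$ let $V_z$ be the space of horizontal sections of $E$ over $\widetilde C_1\times\{z\}$. A connection on a curve is flat, so evaluation at any point identifies $V_z$ with the fiber of $E$. The group $\Lambda$ acts on $V_z$. The trace of $k\in\Lambda$ on $V_z$ is a holomorphic function of $z$ which is invariant under $\pi_1(Z)$. Since $Z$ is compact, this trace is constant. So all the $V_z$ have the same semisimplification $\rho$.

An element $\gamma\in\Pi$ maps $V_z$ isomorphically to $V_{\gamma z}$ and intertwines $k$ with $\gamma k\gamma^{-1}$. Hence $N=\operatorname{Ker}\rho$ is normal in $\Pi$.

Suppose that $\gamma$ fixes a point $(x,z)\in\widetilde Y$. By Proposition 1.2.1(c) it acts trivially on the fiber at $(x,z)$, and therefore on $V_z$. So $\gamma k\gamma^{-1}k^{-1}\in N$ for all $k\in\Lambda$. It follows that $\Pi_0$ acts trivially on $\Lambda/N$ by conjugation. In particular, the image of $\Lambda\cap\Pi_0$ in $\Lambda/N$ is central. The group $\Lambda/(\Lambda\cap\Pi_0)$ embeds into $\Pi/\Pi_0$, which is virtually solvable. We conclude that $\rho(\Lambda)=\Lambda/N$ is virtually solvable.

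By the Lie--Kolchin theorem, a subgroup of finite index in $\Lambda$ acts on each $V_z$ by triangular matrices. So, on a finite \'etale cover of $C_1$, the restriction of $E$ to any curve $C_1\times\{\mathrm{pt}\}$ is an iterated extension of flat line bundles. Therefore this restriction is semistable of degree $0$. The same holds for the other factors.

Let $A$ be the sum of the pullbacks of a point from the $C_i$. It is ample, and $A^{n-1}$ is $(n-1)!$ times the sum of the classes of the $n$ coordinate curves. So $E$ is $A$-semistable. Its rational Chern classes vanish, and hence it is numerically flat. \qed

\pt{(2.3) Example: Fermat varieties.} Fix $m\geq 1$ and distinct numbers $\lambda_1,\dots,\lambda_N$. For $1\leq n\leq N-2$ let $X_n\subset{\mathbb P}^{N-1}$ be the set of points $(x_j)$ such that
$$x_j^m=P(\lambda_j),\qquad j=1,\dots,N,$$
for some polynomial $P$ of degree $\leq n$. This is a smooth complete intersection of $N-n-1$ diagonal hypersurfaces of degree $m$. For $N=n+2$ it is isomorphic to the Fermat hypersurface. The description of $X_n$ by products of curves which we use below is classical, cf.\ [SK], [Te].

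\st{(2.3.1) Corollary.}{For $n\geq 2$ every bundle with connection on $X_n$ is trivial.}

\pf Let $C=X_1$. The group $T=\mu_m^N/\mu_m$ acts on $C$ with quotient ${\mathbb P}^1$. Multiplication of coordinates gives a surjective morphism $C^n\to X_n$. It is invariant under the kernel $G$ of the product map $T^n\to T$.

Let $\Theta$ be the group of lifts of elements of $T$ to $\widetilde C$. Since ${\mathbb P}^1$ is simply connected, $\Theta$ is generated by the elements $\gamma$ which have fixed points. For such $\gamma$ the element $(\gamma,\gamma^{-1},1,\dots,1)$ belongs to $\Pi_0$. Hence $\gamma$ acts trivially on the image of the first copy of $\pi_1(C)$ in $\Pi/\Pi_0$, and so this image is abelian. The same holds for the other copies, and $\pi_1(C^n/G)$ is virtually abelian. As $X_n$ is simply connected, Theorem 2.1.1 gives the claim. \qed

\head{3. Line bundles on quotients of the polydisc.}

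\pt{(3.1) The setting.} Let $\GH$ be the upper half plane, let $n\geq 2$, and let $z_i=x_i+\sqrt{-1}\,y_i$ be the coordinates on $\GH^n$. Let $\Gamma\subset PSL_2(\bbR)^n$ be an irreducible lattice. Its projection to each factor is injective and has dense image. If $\Gamma$ is not cocompact, it is commensurable with a conjugate of a Hilbert modular group.

Choose a neat normal subgroup $\Gamma_0\subset\Gamma$ of finite index, and put $U=\Gamma_0\backslash\GH^n$. In the cocompact case let $Y=U$ and $D=\emptyset$. Otherwise let $Y$ be a smooth projective toroidal compactification of $U$ whose boundary $D=\bigcup D_a$ has simple normal crossings [AMRT].

We recall the structure of $Y$ near a cusp, which we put at infinity. The stabilizer of the cusp is an extension of a group $V\simeq\bbZ^{n-1}$ of totally positive units by a lattice $M$ of translations. A unit $\varepsilon$ multiplies $dz_i$ by its $i$th conjugate $\varepsilon_i$. A neighborhood of the boundary over the cusp has the form $\widetilde N/V$. Here $\widetilde N$ is obtained from $M\backslash\{y_1\cdots y_n>\mathrm{const}\}$ by adding a connected divisor $\widetilde D$ with compact components. The divisor $\widetilde D$ is covered by charts with coordinates $u_1,\dots,u_n$ in which
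$$\widetilde D=\{u_1\cdots u_n=0\},\qquad 2\pi\sqrt{-1}\,z_i=\sum_b\alpha_{ib}\log u_b.\leqno(3.1.1)$$
The matrix $(\alpha_{ib})$ is invertible and has positive entries. We call the origin of such a chart a {\em corner} of $Y$.

The forms $dz_i$ generate line bundles $K_i$ on $Y$, and
$$\Omega^1_Y(\log D)=K_1\oplus\dots\oplus K_n.\leqno(3.1.2)$$
Near $D$ the frames $dz_i$ have constant transition functions. Since $du_b=u_b\cdot d\log u_b$, we also have:

\vskip .1cm
\noindent(3.1.3) At a corner, the map $\Omega^1_Y\to\Omega^1_Y(\log D)$ is zero on the fibers.
\vskip .1cm

Let $\partial_if$ denote the $K_i$-component of $df$. A {\em partial connection in direction $i$} on a sheaf $\cG$ is a $\bbC$-linear map $\nabla_i:\cG\to\cG\otimes K_i$ satisfying the Leibniz rule with respect to $\partial_i$. A connection on $Y$ gives such maps for all $i$.

\pt{(3.2) Intersection numbers.} We write $K_i$ also for $c_1(K_i)$.

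\st{(3.2.1) Proposition.}{(a) In cohomology, $K_i^2=0$ and $K_i\cdot D_a=0$.

(b) Each $K_i$ is nef, and $v=K_1\cdots K_n$ is positive.

(c) If a torsion-free sheaf $\cG$ has a partial connection in direction $i$, then $c_1(\cG)\cdot\prod_{j\neq i}K_j=0$.}

\pf (a) On $U$ the bundle $K_i$ has the Chern connection of the Poincar\'e metric $|dz_i|=y_i$. Near $D$ it has the flat connection for which $dz_i$ is horizontal. Glue the two by a cutoff function. In the frame $dz_i$, the resulting connection form is a smooth multiple of $dz_i$. So the $(1,1)$-part $\kappa_i$ of the curvature is divisible by $dz_i$ and vanishes near $D$. Up to a constant factor, $\kappa_i$ represents $c_1(K_i)$ in Dolbeault cohomology. This proves (a).

(b) The local weight $-2\log y_i$ of the Poincar\'e metric is plurisubharmonic. By (3.1.1) it is bounded above near $D$, so it extends plurisubharmonically across $D$. Hence $K_i$ has nonnegative degree on curves not contained in $D$. On curves in $D$ it has degree $0$. The class $\sum K_i=K_Y+D$ is therefore nef, and it is big by the theorem of Baily and Borel. So $n!\,v=(\sum K_i)^n>0$.

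(c) The line bundle $\det\cG$ inherits a partial connection where $\cG$ is locally free, and then everywhere by Hartogs' theorem. Choose a smooth connection of type $(1,0)$ on $\det\cG$ whose $dz_i$-component agrees with this partial connection near the supports of all the $\kappa_j$. There, the $(1,1)$-part of its curvature involves only the $dz_j$ with $j\neq i$. Its product with $\prod_{j\neq i}\kappa_j$ therefore vanishes identically. \qed

\vskip .2cm
For a real divisor class $\xi$ we put
$$a_i(\xi)=\frac1v\,\xi\cdot\prod_{j\neq i}K_j.$$
For a nonzero torsion-free sheaf we put $a_i(\cG)=a_i(\mu(\cG))$. Thus $a_i(K_j)=\delta_{ij}$. Fix an ample class $A_0$, and take $A_0=\sum K_i$ when $D=\emptyset$.

\st{(3.2.2) Proposition.}{Let $A=\sum h_jK_j+\delta A_0$ with $h_j,\delta>0$. Let $p$ be a real divisor class with $a_i(p)=0$ for all $i$. Then $p\cdot K_i\cdot A^{n-2}=0$ for all $i$. Moreover $p^2\cdot A^{n-2}\leq 0$, with equality only for $p\equiv 0$.}

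\pf If $n=2$ or $D=\emptyset$, then $K_i\cdot A^{n-2}$ is a linear combination of the classes $\prod_{l\neq j}K_l$, and the first claim is clear.

Let $n\geq 3$ and $D\neq\emptyset$. The cohomology of $U$ in degrees less than $n$ is generated by the classes $K_i$ ([Fr], Chapter III). So $p$ is a combination of the $K_i$ and the $D_a$. The coefficient of $K_i$ is $a_i(p)=0$, and the first claim follows from $K_i\cdot D_a=0$.

In all cases $p$ is orthogonal to $H=\sum K_i$ for the form $(\xi,\eta)\mapsto\xi\cdot\eta\cdot A^{n-2}$. As $H$ is nef and big, $H^2\cdot A^{n-2}>0$. The second claim now follows from the Hodge index theorem. \qed

\pt{(3.3) Forms of weight $(k,0,\dots,0)$.} This is where irreducibility of $\Gamma$ is essential.

\st{(3.3.1) Proposition.}{Let $W$ be a projectively flat bundle on $Y$ with $\mu(W)\equiv cK_1$, $c\in\bbQ$. Then a section of $W$ which vanishes at some point of $Y$ is zero.}

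\pf Replace $W$ and the section by a suitable tensor power. We may then assume that $W=W_0\otimes K_1^l$, where $W_0$ is unitary flat and $l\in\bbZ$. Let $s$ be the section. If $l=0$, then $|s|^2$ is plurisubharmonic on $Y$, hence constant, and we are done.

Let $l\neq 0$, and measure $s$ on $U$ using the Poincar\'e metric. We first show that $|s|\to 0$ at $D$. On $\widetilde N$ write $s=f\,dz_1^l$, where $f$ is a section of $W_0$. The plurisubharmonic function $|f|^2$ is constant on each compact component of $\widetilde D$, and so on $\widetilde D$. A unit $\varepsilon\neq 1$ of $V$ multiplies it by $\varepsilon_1^{\pm 2l}\neq 1$. Hence $f$ vanishes on $\widetilde D$. By (3.1.1), $y_1$ tends to infinity at $\widetilde D$ at a logarithmic rate. So $|s|=y_1^l|f|$ tends to $0$.

Thus $|s|$ extends continuously to $Y$, by zero on $D$, and attains its maximum at a point $z^0$ of $U$. On the leaf $\{z_1=z_1^0\}\simeq\GH^{n-1}$ the function $y_1$ is constant, so $|s|^2$ is plurisubharmonic there. By the maximum principle it is constant on the leaf. The image of the leaf is dense in $U$, because $\Gamma_0$ has dense image in the first factor. Therefore $|s|$ is constant on $Y$. It vanishes at some point, so $s=0$. \qed

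\head{4. Connections on Hilbert modular varieties.}

\pt{(4.1) The statement.} We keep the notation of \S 3.

\st{(4.1.1) Theorem.}{Let $\Gamma\subset PSL_2(\bbR)^n$, $n\geq 2$, be an irreducible lattice. Assume that $\Gamma$ is not cocompact, or that it contains a nontrivial element of finite order. Let $X$ be a smooth projective variety birational to $\Gamma\backslash\GH^n$. Then $\pi_1(X)$ is finite, and every connection on $X$ is flat.}

The finiteness is well known. In the cocompact case $\pi_1(X)$ is the quotient of $\Gamma$ by the subgroup generated by torsion, see (1.3). In the other case $\pi_1(Y)$ is the quotient of $\Gamma_0$ by a normal subgroup containing nontrivial unipotent elements, and $Y$ dominates $X$. In both cases the quotient is finite by the normal subgroup theorem [Mar].

Let $(E,\nabla)$ be the pullback to $Y$ of a bundle with connection on $X$. By Propositions 1.2.1 and 1.2.2, it remains to prove that $E$ is numerically flat.

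\pt{(4.2) The lexicographic filtrations.} We begin with a remark on boundedness. Let $\gamma$ be a product of $n-1$ nef classes. Then $\gamma$ is nonnegative on effective divisors. Moreover, the numbers $\mu(S)\cdot\gamma$ are bounded above as $S$ runs over the nonzero subsheaves of a fixed torsion-free sheaf $\cG$. Indeed, $\cG$ embeds into a direct sum of copies of a line bundle $L$, and then $\det S$ embeds into $L^{\otimes\rk S}$. In particular, the numbers $a_i(S)$ are bounded above. They also lie in a discrete subset of $\bbQ$.

For $1\leq k\leq n$ consider the vector-valued slope
$$(a_n,a_{n-1},\dots,a_k)\in\bbQ^{n-k+1},$$
ordered lexicographically. By the above remark, the usual construction gives a Harder--Narasimhan filtration $\cF^{(k)}$ of $E$ for this slope. The filtration $\cF^{(k)}$ refines $\cF^{(k+1)}$. All its graded pieces which lie in a given graded piece $\cG$ of $\cF^{(k+1)}$ have the same $a_n,\dots,a_{k+1}$ as $\cG$.

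\st{(4.2.1) Lemma.}{For $i<k$ the filtration $\cF^{(k)}$ is preserved by $\nabla_i$. Consequently, $a_i(\cG)=0$ for each of its graded pieces $\cG$.}

\pf For a step $F$ of the filtration, $\nabla_i$ induces an $\cO$-linear map $F\to(E/F)\otimes K_i$. Tensoring with $K_i$ does not change $a_n,\dots,a_k$. So the minimal slope of the source is greater than the maximal slope of the target, and the map is zero. The second claim follows from Proposition 3.2.1(c). \qed

\vskip .2cm
Next we refine $\cF^{(1)}$ so that Theorem 1.1.2 applies. Write $a=(a_n,\dots,a_1)$.

\st{(4.2.2) Lemma.}{There is an ample $\bbQ$-class $A$, of the form considered in Proposition 3.2.2, with the following property. For each graded piece $\cG$ of $\cF^{(1)}$, all quotients of the Harder--Narasimhan filtration of $\cG$ with respect to $A$ have the same vector $a$ as $\cG$.}

\pf Take $A=\sum_j\epsilon^jK_j+\delta A_0$, with $\epsilon$ and $\delta$ small positive rational numbers. Since $K_j^2=0$, we have
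$$\mu(S)\cdot A^{n-1}=c_\epsilon\sum_j\epsilon^{n-j}a_j(S)+\delta\,R(S),\qquad c_\epsilon>0.$$
Here $R(S)-R(\cG)$ is bounded above for $S\subset\cG$, uniformly in $\epsilon,\delta\leq 1$, by the remark on boundedness.

Suppose that $a(S)\neq a(\cG)$. As $\cG$ is semistable for the lexicographic order, the largest $j$ with $a_j(S)\neq a_j(\cG)$ satisfies $a_j(S)\leq a_j(\cG)-c$. The constant $c>0$ does not depend on $S$. The differences $a_l(S)-a_l(\cG)$, $l<j$, are bounded above. Choosing first $\epsilon$ and then $\delta$ small enough, we get $\mu(S)\cdot A^{n-1}<\mu(\cG)\cdot A^{n-1}$ for all such $S$, and for all of the finitely many $\cG$.

Every step $S$ of the Harder--Narasimhan filtration satisfies $\mu(S)\cdot A^{n-1}\geq\mu(\cG)\cdot A^{n-1}$. So $a(S)=a(\cG)$ for all steps, and hence for all quotients. \qed

\pt{(4.3) The equality in the Bogomolov inequality.} Refine $\cF^{(1)}$ as in Lemma 4.2.2. Denote the steps of the resulting filtration of $E$ by $F_1\subset F_2\subset\cdots$, and the quotients by $E_1,E_2,\dots$. The $E_m$ are torsion-free and $A$-semistable. Put $r_m=\rk E_m$.

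\st{(4.3.1) Proposition.}{The $F_m$ are subbundles of $E$. Each $E_m$ has a filtration by subbundles whose quotients $W$ are projectively flat and satisfy
$$\mu(W)\equiv\sum_ia_i(E_m)K_i.$$}

\pf We first prove the orthogonality relations
$$\sum_mr_m\,a_i(E_m)\,a_j(E_m)=0,\qquad i<j.\leqno(4.3.2)$$
Group the terms according to the graded piece $\cG$ of $\cF^{(j)}$ in which $E_m$ lies. Within a group, $a_j(E_m)=a_j(\cG)$ is constant. So the group contributes $\rk\cG\cdot a_i(\cG)a_j(\cG)$, which is zero by Lemma 4.2.1.

Now write $\mu(E_m)=\sum_ia_i(E_m)K_i+p_m$. Then $a_i(p_m)=0$ for all $i$. By Propositions 3.2.1(a) and 3.2.2,
$$\mu(E_m)^2\cdot A^{n-2}=2\sum_{i<j}a_i(E_m)a_j(E_m)\,K_i\cdot K_j\cdot A^{n-2}+p_m^2\cdot A^{n-2}.$$
We have $\sum_m\ch_2(E_m)=\ch_2(E)=0$. Together with Theorem 1.1.2 and (4.3.2), this gives
$$0=2\sum_m\ch_2(E_m)\cdot A^{n-2}\leq\sum_mr_m\,\mu(E_m)^2\cdot A^{n-2}=\sum_mr_m\,p_m^2\cdot A^{n-2}\leq 0.$$
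Hence every $p_m\equiv 0$, and every $E_m$ gives equality in Theorem 1.1.2. So $E_m^{**}$ is locally free, has a filtration of the required kind, and coincides with $E_m$ outside a closed set $Z$ of codimension $\geq 3$.

It remains to check that $E_m=E_m^{**}$. Each $F_m$ is saturated in $E$, and therefore reflexive. Suppose by induction that $F_{m-1}$ is locally free. Outside $Z$, the sheaf $F_m$ is an extension of $E_m^{**}$ by $F_{m-1}$. Removing $Z$ does not change $H^1$ of a locally free sheaf, so this extension extends to $Y$. Its middle term equals $F_m$ by reflexivity. Thus $F_m$ is locally free and $F_m/F_{m-1}=E_m^{**}$. \qed

\pt{(4.4) End of the proof of Theorem 4.1.1.} Let $\cG$ be a graded piece of $\cF^{(2)}$. It carries the partial connection $\nabla_1$, and $a_1(\cG)=0$. Let $S\subset\cG$ be the first step of $\cF^{(1)}$ in $\cG$. Then $a_1(S)$ is the largest value of $a_1$ on the $E_m$ lying in $\cG$. By Proposition 4.3.1, $\cG$ is a vector bundle and $S$ is a subbundle of it. Consider the second fundamental form
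$$\theta:S\longrightarrow(\cG/S)\otimes K_1.$$

\st{(4.4.1) Lemma.}{The map $\theta$ vanishes at some point $z\in Y$.}

\pf Suppose that $D\neq\emptyset$, and let $z$ be a corner. The connection $\nabla$ takes values in $E\otimes\Omega^1_Y$. By (3.1.3), $\nabla_1e$ vanishes at $z$ for every local section $e$ of $E$. All our filtrations are by subbundles, so the same is true for the partial connection induced on $\cG$. Hence $\theta(z)=0$.

Suppose that $D=\emptyset$. Then $\Gamma$ contains an element $\gamma\neq 1$ of finite order. Its image $g\in\Gamma/\Gamma_0$ has a fixed point $z\in Y$. The component of $\gamma$ in the first factor is nontrivial, so $g$ acts nontrivially on the fiber of $K_1$ at $z$. By Proposition 1.2.1(c) it acts trivially on $E_z$. The filtrations $\cF^{(1)}$ and $\cF^{(2)}$ are canonical, hence $g$-invariant. So $g$ acts trivially on the fibers of $S$ and $\cG/S$ at $z$. Since $\theta$ is equivariant, $\theta(z)=0$. \qed

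\vskip .2cm
The map $\theta$ is a section of the bundle $\Hom(S,\cG/S)\otimes K_1$. All the $E_m$ lying in $\cG$ have the same $a_2,\dots,a_n$. By Proposition 4.3.1, this bundle therefore has a filtration by subbundles whose quotients $W$ are projectively flat, with $\mu(W)$ numerically a rational multiple of $K_1$.

Suppose that $\theta\neq 0$, and take the smallest step of this filtration which contains $\theta$. We get a nonzero section of one of the quotients $W$, and this section vanishes at $z$. This contradicts Proposition 3.3.1. Therefore $\theta=0$.

So $\nabla_1$ preserves $S$, and $a_1(S)=0$ by Proposition 3.2.1(c). Thus, for the $E_m$ lying in $\cG$, the numbers $a_1(E_m)$ have maximum $0$ and weighted mean $a_1(\cG)=0$. They are therefore all zero. This holds for every $\cG$. Hence $E$ is an iterated extension of projectively flat bundles with $a_1=0$. By (1.1.1), every nonzero subsheaf of $E$ has $a_1\leq 0$.

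The numbering of the factors was arbitrary. So every nonzero subsheaf of $E$ has $a_i\leq 0$ for all $i$. As $a(E)=0$, the filtration $\cF^{(1)}$ is trivial, and $a(E_m)=0$ for all $m$. Proposition 4.3.1 now shows that $E$ is an iterated extension of unitary flat bundles. Theorem 4.1.1 is proved. \qed

\pt{(4.5) Foliated surfaces.} A foliation on a surface is said to be of general type if the canonical bundle of a reduced model of it is big.

\st{(4.5.1) Corollary.}{Let $X$ be a smooth projective surface of general type with finite fundamental group. If $X$ carries a singular holomorphic foliation which is not of general type, then every connection on $X$ is flat.}

\pf We use the classification of such foliations, see [McQ] and [Br], Chapter 9. It shows that one of the following holds:

(1) $X$ is dominated by a surface with a nonzero holomorphic vector field, or is birational to a surface with a rational or elliptic fibration;

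(2) the foliation is birationally an isotrivial fibration;

(3) $X$ is birational to $\Gamma\backslash\GH^2$ for an irreducible lattice $\Gamma\subset PSL_2(\bbR)^2$.

\noindent Case (1) is impossible, as $X$ is of general type. In case (2), $X$ is birational to $(C_1\times C_2)/G$ with $G$ acting on each factor [Se], and Theorem 2.1.1 applies. In case (3), $\Gamma$ cannot be both cocompact and torsion-free, since $\pi_1(X)$ is finite. So Theorem 4.1.1 applies. \qed

\head{5. Modular varieties of higher rank.}

\pt{(5.1) The statement.} Let $\cD$ be an irreducible bounded symmetric domain. Let $\bG$ be a connected semisimple group over $\bbQ$ such that $\bG(\bbR)^0$ maps onto $\operatorname{Aut}(\cD)^0$ with finite kernel. Put $\bG(\bbQ)^0=\bG(\bbQ)\cap\bG(\bbR)^0$.

By a {\em Hilbert modular subdomain} of $\cD$ we mean the following data: a totally real field $F$ of degree $m\geq 2$, a $\bbQ$-homomorphism $j:\Res_{F/\bbQ}SL_2\to\bG$, and a $j$-equivariant holomorphic embedding $\iota:\GH^m\to\cD$. We require that $j$ respects the Cartan decompositions at corresponding points.

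\st{(5.1.1) Theorem.}{Assume that $\cD$ has a Hilbert modular subdomain. Let $\Gamma\subset\bG(\bbQ)^0$ be an arithmetic group, and let $X$ be a smooth projective variety birational to $\Gamma\backslash\cD$. Then $\pi_1(X)$ is finite, and every connection on $X$ is flat.}

\pt{(5.1.2) Examples.} (a) For $Sp_{2g}$, $g\geq 2$, take the modular embedding of $\GH^2$ into the Siegel space of genus 2 which is attached to a real quadratic field. Then embed this Siegel space into that of genus $g$. So the theorem applies to the moduli spaces of polarized abelian varieties of dimension $g\geq 2$, with any level structure.

(b) Let $(L,q)$ be a rational quadratic space of signature $(2,n)$, $n\geq 3$. It is isotropic by Meyer's theorem, so $L=L_1\oplus L_0$ with $L_1$ a hyperbolic plane. Choose $u\in L_0$ with $q(u)>0$. The orthogonal complement of $u$ in $L_0$ is negative definite of dimension $\geq 2$. So it contains a vector $w$ for which $d=-q(u)q(w)$ is not a square. The space $L_1\oplus\langle u,w\rangle$ has signature $(2,2)$, and its spin group is $\Res_{F/\bbQ}SL_2$ with $F=\bbQ(\sqrt d)$. This gives a Hilbert modular subdomain. So the theorem applies to all orthogonal modular varieties of dimension $\geq 3$, for instance to the moduli spaces of polarized K3 surfaces.

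\pt{(5.2) Tangent planes.} Let $o$ be a point of $\iota(\GH^m)$, let $K$ be its stabilizer in $\bG(\bbR)^0$, and let $\Gp^+=T_o\cD$. Let $v_1,v_2\in\Gp^+$ be nonzero vectors tangent to the first two factors of $\GH^m$.

\st{(5.2.1) Lemma.}{The $K$-translates of $v_1\wedge v_2$ span $\Lambda^2\Gp^+$.}

\pf The domain $\cD$ has rank $\geq 2$. If it is not of type $\mathrm{I}_{p,q}$, then $\Lambda^2\Gp^+$ is irreducible. Indeed, for types II and III it is the representation of the general linear group with highest weight $(2,1,1)$, respectively $(3,1)$. For type $\mathrm{IV}_n$ it is $\Lambda^2\bbC^n$, which is irreducible for $n\neq 4$, while $\mathrm{IV}_4=\mathrm{I}_{2,2}$. For the two exceptional domains it is the irreducible representation of dimension 120, respectively 351.

For type $\mathrm{I}_{p,q}$ we have $\Gp^+=\bbC^p\otimes\bbC^q$, and
$$\Lambda^2\Gp^+=(S^2\bbC^p\otimes\Lambda^2\bbC^q)\oplus(\Lambda^2\bbC^p\otimes S^2\bbC^q)$$
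is a sum of two non-isomorphic irreducible representations. The two copies of $SL_2$ commute, so $[v_1,\overline v_2]=0$. In terms of $p\times q$ matrices this says that $v_1v_2^*=0$ and $v_2^*v_1=0$. Hence there are orthonormal systems $(e_i)$, $(f_i)$ and disjoint nonempty index sets $I$, $J$ such that
$$v_1=\sum_{i\in I}\lambda_i\,e_i\otimes f_i,\qquad v_2=\sum_{k\in J}\lambda_k\,e_k\otimes f_k,$$
with all $\lambda_i,\lambda_k>0$. Up to nonzero factors, the two components of $v_1\wedge v_2$ are
$$\sum_{i,k}\lambda_i\lambda_k\,e_ie_k\otimes(f_i\wedge f_k),\qquad\sum_{i,k}\lambda_i\lambda_k\,(e_i\wedge e_k)\otimes f_if_k.$$
Both are nonzero. \qed

\pt{(5.3) Proof of Theorem 5.1.1.} By Proposition 1.2.1 and (1.3), we may assume that $\Gamma$ is neat and that $X$ is a smooth projective toroidal compactification of $U=\Gamma\backslash\cD$. The boundary is nonempty, since $\bG$ is isotropic over $\bbQ$. A loop around a boundary divisor represents a nontrivial unipotent element of $\Gamma$. So $\pi_1(X)$ is finite by the normal subgroup theorem.

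Let $(E,\nabla)$ be a bundle with connection on $X$, and let $R$ be the pullback of its curvature to $\cD$. Fix $g\in\bG(\bbQ)^0$. The map $g\iota:\GH^m\to\cD$ descends to a holomorphic map $\Gamma_g\backslash\GH^m\to U$, where $\Gamma_g$ is a neat arithmetic subgroup of $SL_2(F)$. This map is algebraic by Borel's theorem [Bor]. So it defines a rational map to $X$ from a smooth projective model of $\Gamma_g\backslash\GH^m$. By Proposition 1.2.1(a) and Theorem 4.1.1, the pullback of $\nabla$ under this map is flat. In particular,
$$R_{go}(gv_1,gv_2)=0.\leqno(5.3.1)$$

The group $\bG(\bbQ)^0$ is dense in $\bG(\bbR)^0$ by real approximation ([PR], Theorem 7.7). By continuity, (5.3.1) holds for all $g\in\bG(\bbR)^0$. Replacing $g$ by $gk$, $k\in K$, and applying Lemma 5.2.1, we get $R_{go}=0$. As $\bG(\bbR)^0$ is transitive on $\cD$, the connection is flat. \qed

\head{6. Remarks and further directions.}

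\pt{(6.1) The role of the hypotheses.} Curvature does exist globally on the varieties $Y$ of \S 2. Let $\omega_i\neq 0$ be holomorphic 1-forms on $C_i$, and let $N_1,N_2$ be non-commuting matrices. Then $d+\omega_1N_1+\omega_2N_2$ is a non-flat connection on a trivial bundle over $C_1\times C_2$.

Similarly, the cusp or the elliptic point in Lemma 4.4.1 cannot be dispensed with. Let $\Gamma$ be cocompact and torsion-free. The adjoint representation of the first factor gives a flat bundle on $Y$ which contains $K_1$ as a subbundle, and so is not numerically flat.

\pt{(6.2) What remains open.} Question 0.2.1 is not decided here for a general variety, nor even for a general hypersurface of large degree. The method needs a splitting of the logarithmic cotangent bundle, either on a variety dominating $X$ or on enough subvarieties of $X$. It says nothing about ball quotients.

It also does not cover all quotients of products of curves by groups which permute the factors. An element which exchanges two factors does not preserve the curves $C_1\times\{z\}$, so its fixed points give no relation in the argument of (2.2). For example, we do not know whether every bundle with connection on the symmetric square of a curve of large genus is numerically flat, although the fundamental group of this surface is abelian. This seems to be the natural next case.

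\head{REFERENCES}

\noindent[Ar] M. A. Armstrong, {\em The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. {\bf 64} (1968), 299--301.

\vskip .1cm\noindent[AMRT] A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai, {\em Smooth Compactifications of Locally Symmetric Varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\vskip .1cm\noindent[At] M. F. Atiyah, {\em Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\vskip .1cm\noindent[Bi] I. Biswas, {\em Vector bundles with holomorphic connection over a projective manifold with tangent bundle of nonnegative degree}, Proc. Amer. Math. Soc. {\bf 126} (1998), 2827--2834.

\vskip .1cm\noindent[BdS] I. Biswas, J. P. dos Santos, {\em On the vector bundles over rationally connected varieties}, C. R. Math. Acad. Sci. Paris {\bf 347} (2009), 1173--1176.

\vskip .1cm\noindent[BD1] I. Biswas, S. Dumitrescu, {\em Generalized holomorphic Cartan geometries}, arXiv:1902.06652.

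\vskip .1cm\noindent[BD2] I. Biswas, S. Dumitrescu, {\em Principal bundles with holomorphic connections over a K\"ahler Calabi-Yau manifold}, arXiv:2312.01399.

\vskip .1cm\noindent[Bor] A. Borel, {\em Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. {\bf 6} (1972), 543--560.

\vskip .1cm\noindent[Bot] R. Bott, {\em On a topological obstruction to integrability}, Proc. Sympos. Pure Math. {\bf 16}, Amer. Math. Soc., 1970, 127--131.

\vskip .1cm\noindent[Br] M. Brunella, {\em Birational Geometry of Foliations}, IMPA Monographs {\bf 1}, Springer, 2015.

\vskip .1cm\noindent[DPS] J.-P. Demailly, T. Peternell, M. Schneider, {\em Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. {\bf 3} (1994), 295--345.

\vskip .1cm\noindent[Fr] E. Freitag, {\em Hilbert Modular Forms}, Springer, 1990.

\vskip .1cm\noindent[Ka] M. Kapranov, {\em Free Lie algebroids and the space of paths}, Selecta Math. (N.S.) {\bf 13} (2007), 277--319.

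\vskip .1cm\noindent[Ko] J. Koll\'ar, {\em Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. {\bf 113} (1993), 177--215.

\vskip .1cm\noindent[Mar] G. A. Margulis, {\em Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\vskip .1cm\noindent[MS] Y. Matsushima, G. Shimura, {\em On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes}, Ann. of Math. {\bf 78} (1963), 417--449.

\vskip .1cm\noindent[McQ] M. McQuillan, {\em Canonical models of foliations}, Pure Appl. Math. Q. {\bf 4} (2008), 877--1012.

\vskip .1cm\noindent[Na] N. Nakayama, {\em Zariski-decomposition and Abundance}, MSJ Memoirs {\bf 14}, Math. Soc. Japan, 2004.

\vskip .1cm\noindent[PR] V. Platonov, A. Rapinchuk, {\em Algebraic Groups and Number Theory}, Academic Press, 1994.

\vskip .1cm\noindent[Se] F. Serrano, {\em Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. {\bf 171} (1996), 63--81.

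\vskip .1cm\noindent[SK] T. Shioda, T. Katsura, {\em On Fermat varieties}, T\^ohoku Math. J. {\bf 31} (1979), 97--115.

\vskip .1cm\noindent[Si] C. Simpson, {\em Higgs bundles and local systems}, Publ. Math. IHES {\bf 75} (1992), 5--95.

\vskip .1cm\noindent[Te] T. Terasoma, {\em Complete intersections of hypersurfaces --- the Fermat case and the quadric case}, Japan. J. Math. {\bf 14} (1988), 309--384.

\end{document}
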